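\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
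\newcommand{\Scal}{\mathrm{Scal}}

\title[Null-local modular flows]{Null-local modular flows of Klein--Gordon fields on causal diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{modular group, causal diamond, null hypersurface, Hadamard state, Penrose limit, quasi-equivalence}
\subjclass[2020]{Primary 81T20; Secondary 46L60, 81T05}

\begin{document}

\begin{abstract}
A state on the von Neumann algebra of a causal diamond has null-local modular flow if its modular group moves the field on the lower light cone along the null generators. Satishchandran and Sorce raised the question whether such states exist in the physical representation of a massive field, or of a field on a curved spacetime. We first compute the high-frequency limit of a Hadamard state on a null hypersurface and deduce that shear excludes every such flow. We then study potentials that are switched on along a light cone. It turns out that, for a double cone in Minkowski space of dimension $D\ge3$, the massive vacuum sector contains a null-local state if and only if $D\le5$. For $D\ge4$, all sufficiently small diamonds of a spacetime carry such a state if and only if the spacetime is conformally flat and either $D\le 5$ or the field equation is the conformal wave equation.
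\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{Sect1}

Modular groups of local von Neumann algebras connect Operator Algebras with Quantum Field Theory and with the thermodynamics of horizons, but they are rarely known explicitly. This paper is about modular groups that are explicit on a light cone. Let $\phi$ be a Klein--Gordon field, let $\cO$ be a causal diamond, and let $C$ be the lower light cone of $\cO$, with generators labelled by $y$ and parametrized by~$u$. If $\rho^2\de y$ is the area element of the cuts of $C$, then the algebra $\cM(\cO)$ of the diamond contains the unitaries
\[ W_C(F)=\exp\Big(2\ie\int_C\rho\,\phi\,\partial_uF\,\de u\,\de y\Big),\qquad F\in C_c^\infty(C,\R). \]
A faithful normal state on $\cM(\cO)$ is called \emph{null-local} if its modular group satisfies
\begin{equation}
\label{eq:intro}
\sigma_t(W_C(F))=W_C(F\circ\psi_{-t})\quad\text{for}\quad t\in\R,
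\end{equation}
where $\psi$ is a flow along the generators of $C$.

The vacuum modular group is geometric for wedges (\cite{BW75}) and, if the field is massless, for double cones (\cite{HL82}). A modular group that is geometric throughout a region must act conformally (\cite{So24}), so such examples are scarce. Geometric action on a null surface is a weaker requirement. It occurs on Killing horizons and for their cuts, independently of the mass (\cite{KW91,Wa12,CTT17}). Jensen, Sorce and Speranza conjectured that general regions have states whose modular flow is geometric on one Cauchy surface (\cite{JSS23}), and the null version \eqref{eq:intro} was recently studied by Satishchandran and Sorce (\cite{SS26}). For the massless field on a Minkowski double cone they construct a quasifree state for every sufficiently regular flow~$\psi$, and they prove that only the Hislop--Longo flow is modular in the vacuum sector. They raise two existence questions. Is there a null-local state in the \emph{massive} vacuum sector? Is there one for small diamonds in a general \emph{curved} spacetime?

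The difficulty lies in normality. States prescribed on a light cone can be Hadamard in its interior (\cite{DPP11,GW16}), and then they are normal on relatively compact subregions (\cite{Ve94}). This gives no information on an algebra that reaches the cone. The idea of comparing massive and massless double cones through characteristic data appears in \cite{BM10}, and the corresponding comparison of time-zero fields goes back to \cite{EF74}.

We answer the first question in all dimensions $D\ge3$ and the second in all dimensions $D\ge4$. Sections~\ref{Sect2}--\ref{Sect4} treat arbitrary null hypersurfaces, while Sections~\ref{Sect5}--\ref{Sect7} are devoted to conformally flat diamonds and to the resulting classification.

In more detail, Section~\ref{Sect2} defines the field on a null hypersurface in a Hadamard representation. In Section~\ref{Sect3} we determine its fluctuations at large transverse momentum $k$. They are those of a chiral current in the vacuum for the parameter
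\[ s_k(u)=\int^u q^{ij}k_ik_j\,\de u, \]
where $q$ is the metric of the cuts (Proposition~\ref{prop:limit}). The scaling that we use is Penrose's plane wave limit (\cite{Pe76}), and the limit state is the plane wave vacuum of \cite{Gi75}. In Section~\ref{Sect4} we observe that a flow which is implemented by automorphisms of a von Neumann algebra has to be projective in all the parameters $s_k$ at once. This forces the shear to vanish.

Section~\ref{Sect5} contains the existence result. We switch the mass on along the light cone, and we verify Shale's criterion for this discontinuous potential when $D\le5$. Section~\ref{Sect6} shows that this bound on the dimension cannot be improved. Our main results, for the equation $(\Box_g-U)\phi=0$ with a smooth real potential $U$, are the following.
\begin{itemize}
\item No flow along the generators of a null hypersurface with non-zero shear is implemented (Theorem~\ref{thm:shear}). In particular, a small diamond has no null-local state if the Weyl tensor is non-zero at its lower vertex (Corollary~\ref{cor:weyl}).
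\item For a Minkowski double cone, the massive vacuum sector contains a null-local state if and only if $D\le5$ (Theorem~\ref{thm:massive}).
\item For $D\ge4$, all sufficiently small diamonds have a null-local state if and only if $g$ is conformally flat and either $D\le5$ or the equation is the conformal wave equation (Theorem~\ref{thm:main}).
\end{itemize}
All the non-existence statements also hold for weights. Appendix~\ref{AppA} proves local quasi-equivalence of Hadamard states in the generality that we need.

\section{Hadamard states and fields on null hypersurfaces}
\label{Sect2}

In this section we fix the setting and give a meaning to \eqref{eq:intro}. A Hadamard two-point function cannot be restricted to a null hypersurface by the usual wave front set criterion. We therefore use the field equation to replace a source on the hypersurface by a square integrable one.

\begin{hyp}
\label{hyp}
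The following data are fixed throughout.
\begin{itemize}
\item $(M,g)$ is a globally hyperbolic spacetime of dimension $D=n+2\ge3$ and signature $(-,+,\dots,+)$, and $P=\Box_g-U$ with $U\in C^\infty(M,\R)$.
\item $E^+$ and $E^-$ are the retarded and advanced Green operators of $P$, and $E=E^+-E^-$. They map $H^s_c(M)$ continuously to $H^{s+1}_{\rm loc}(M)$ (\cite{DH72}).
\item $\kappa$ is a distribution on $M$ with dense range in a complex Hilbert space $\cK$, such that $\kappa\circ P=0$ and
\begin{equation}
\label{eq:ccr}
\|\kappa f\|^2-\|\kappa\bar f\|^2=\ie\int_M\bar f\,Ef .
\end{equation}
It describes the quasifree state with two-point function $\omega(f,f')=\la\kappa\bar f,\kappa f'\ra$.
\item This state is \emph{Hadamard} (\cite{Ra96,SV01}). We use this condition in the form given in \cite{SVW02}. Let $\cN^\pm$ be the two halves of the null cone in $T^*M\setminus0$, suitably labelled. Then $\kappa\circ\Pi$ is continuous on every $H^s_c(M)$ whenever $\Pi$ is a properly supported pseudodifferential operator which is smoothing near $\cN^+$. We fix such a $\Pi$ of order $0$ for which $\1-\Pi$ is smoothing near~$\cN^-$.
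\item $W(\xi)$, $\xi\in\cK$, are the Weyl operators on the Fock space over $\cK$, with $\la\Omega,W(\xi)\Omega\ra=\ee^{-\|\xi\|^2/2}$. For an open set $\cO\subseteq M$ we put
\[ \cM(\cO):=\{W(\kappa f): f\in C_c^\infty(\cO,\R)\}''. \]
\end{itemize}
\end{hyp}

We recall that $\omega(f,\cdot)$ is a smooth solution for each test function $f$, and that any two Hadamard two-point functions differ by a smooth kernel. For relatively compact $\cO$, the algebra $\cM(\cO)$ with its generators does not depend on the Hadamard state (Proposition~\ref{prop:quasi}).

\begin{lem}
\label{lem:sob}
The map $\kappa$ extends continuously to $H_c^{-1/2}(M)$.
\end{lem}

\begin{proof}
Put $f_1=(\1-\Pi)f$. Complex conjugation exchanges $\cN^+$ and $\cN^-$, so both $\kappa\Pi f$ and $\kappa\bar f_1$ depend continuously on $f\in H^{-1/2}_c$. By \eqref{eq:ccr}, we have $\|\kappa f_1\|^2\le\|\kappa\bar f_1\|^2+|\int\bar f_1Ef_1|$, and $E$ maps $H_c^{-1/2}$ to $H^{1/2}_{\rm loc}$.
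\end{proof}

By a \emph{null hypersurface} we mean an embedded two-sided null hypersurface $N$ that is identified with an open subset of a product $\R\times S$, in such a way that the fibres over the points $y\in S$ are intervals and are the null generators, with future-directed parameter~$u$. We write $q=(q_{ij})$ for the metric of the cuts. We choose a smooth positive density $\de y$ on $S$ and define $\rho>0$ by requiring $\rho^2\de y$ to be the area element of~$q$. The hypersurface is \emph{shear-free} if $\partial_uq$ is everywhere a multiple of $q$.

\begin{rem}[Adapted coordinates]
\label{rem:coord}
Near any point of $N$ there is a solution $v$ of the eikonal equation with $N=\{v=0\}$ and with $-\nabla v$ future-directed. Extend local coordinates $y$ of $S$ so that they are constant along $\nabla v$, and choose $u$ so that $\partial_u=-\nabla v$. Then $u$ is an affine parameter, and
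\[ g^{vv}=g^{vi}=0,\qquad g^{uv}=-1,\qquad g^{ij}=q^{ij},\qquad |g|=\det q. \]
Consequently
\begin{equation}
\label{eq:Ptilde}
\widetilde P:=|g|^{1/4}P|g|^{-1/4}=-2\partial_u\partial_v+q^{ij}\partial_i\partial_j+P_1,
\end{equation}
where the differential operator $P_1$ contains no $v$-derivative and at most one $y$-derivative in each term. In such a chart we take $\de y$ to be Lebesgue measure, so that $\rho=|g|^{1/4}$ on $N$. A different choice of $\de y$ only multiplies $\rho$ by a function of $y$, which does not affect the definitions below.
\end{rem}

\begin{lem}
\label{lem:null}
For each $F\in C_c^\infty(N,\R)$ there is a unique $\kappa_NF\in\cK$ with
\[ \la\kappa f,\kappa_NF\ra=2\int_N\omega(\bar f,\cdot)\,\rho\,\partial_uF\,\de u\,\de y\quad\text{for}\quad f\in C_c^\infty(M). \]
Let $h\in C_c^\infty(M,\R)$ extend $F/\rho$, with support in an open set that $N$ divides into two sides, and let $\1_+$ be the indicator function of the future side. Then
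\begin{equation}
\label{eq:null}
\kappa_NF=\kappa(\1_+Ph).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness holds because $\kappa$ has dense range. The right-hand side of \eqref{eq:null} is defined by Lemma~\ref{lem:sob}. To see that it has the required property, we may assume that $h$ is supported in an adapted chart. For $\tilde h=|g|^{1/4}h$, formula \eqref{eq:Ptilde} gives
\begin{equation}
\label{eq:jump}
\1_+\widetilde P\tilde h=\widetilde P(\1_+\tilde h)+2\,\partial_uF\,\delta(v).
\end{equation}
Now pair this identity with $|g|^{1/4}\omega(\bar f,\cdot)$, which is a smooth function in the kernel of $\widetilde P$.
\end{proof}

\begin{defn}
We put $W_N(F):=W(\kappa_NF)$. A \emph{null flow} on $N$ is the flow $\psi$ of a smooth, complete, nowhere vanishing vector field tangent to the generators. It is \emph{implemented} if some von Neumann algebra containing all the $W_N(F)$ has automorphisms $\alpha_t$ with
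\[ \alpha_t(W_N(F))=W_N(F\circ\psi_{-t})\quad\text{for}\quad t\in\R,\ F\in C_c^\infty(N,\R). \]
\end{defn}

\begin{defn}
A non-empty set $\cO=I^+(o)\cap I^-(o')$ is a \emph{small diamond} with \emph{lower vertex} $o$ if its closure lies in a causally convex open subset of a convex normal neighbourhood. Its \emph{lower cone}
\[ C:=(\partial J^+(o)\cap I^-(o'))\setminus\{o\} \]
is a null hypersurface over the sphere $S^n$. In \eqref{eq:null} we can arrange that $\1_+Ph\in L^2(\cO)$, so that $W_C(F)\in\cM(\cO)$. A faithful normal state, or a faithful normal semifinite weight, on $\cM(\cO)$ is \emph{null-local} if its modular group $\sigma_t=\operatorname{Ad}\Delta^{-\ie t}$ implements a null flow on $C$.
\end{defn}

On a Minkowski light cone we have $\rho=u^{n/2}$, and this is the action on $\partial_u(u^{n/2}\phi)$ considered in \cite{SS26}.

\section{The high-frequency limit along a null generator}
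\label{Sect3}

We now evaluate the state on null data that concentrate on one generator and oscillate across it. Fix an adapted chart $I\times B$, where $I$ is an open interval of values of $u$ and $B$ is a ball around $0$ in the variables $(v,y)$. For a fixed $u_0\in I$ and $k\in\R^n\setminus\{0\}$ we put
\[ s_k(u):=\int_{u_0}^uq^{ij}(u',0,0)k_ik_j\,\de u'. \]
For a smooth function $s$ with $s'\ne0$ and for $b\in C_c^\infty(I,\R)$, let
\begin{equation}
\label{eq:Q}
\begin{split}
Q_s(b)&:=\frac1\pi\int_0^\infty\Big|\int\ee^{-\ie\nu s(u)}b'(u)\,\de u\Big|^2\frac{\de\nu}\nu\\
&\phantom{:}=-\frac1\pi\iint b'(u)b'(u')\log|s(u)-s(u')|\,\de u\,\de u'.
\end{split}
\end{equation}
The two expressions agree because $\int b'=0$. For the same reason, $Q_s$ is unchanged by fractional linear transformations of $s$. Fourier transforms in this section are unitary.

\begin{prop}
\label{prop:limit}
Let $a$ be a real Schwartz function on $\R^n$ such that $\hat a\in C_c^\infty(\R^n\setminus\{0\})$, and let $b\in C_c^\infty(N,\R)$ be supported in the chart. Put
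\[ F_\lambda(u,y):=\lambda^{n/2}a(\lambda y)\,b(u,y). \]
Then $\kappa_NF_\lambda\to0$ weakly as $\lambda\to\infty$, and
\[ \lim_{\lambda\to\infty}\|\kappa_NF_\lambda\|^2=\int_{\R^n}|\hat a(k)|^2\,Q_{s_k}\big(b(\cdot,0)\big)\,\de k. \]
\end{prop}

We prepare the proof by treating sources that are functions. Write $\tilde\kappa f=\kappa(|g|^{-1/4}f)$ and $\widetilde E^\pm=|g|^{1/4}E^\pm|g|^{-1/4}$, so that \eqref{eq:ccr} holds for these objects with Lebesgue measure. Fix a compact interval $I_0\subseteq I$ and a real $\chi\in C_c^\infty(B)$ that equals $1$ near $0$. For a function $f$ on $I\times\R\times\R^n$ and $\lambda\ge2$ we define
\[ (Z_\lambda f)(u,v,y):=\lambda^{2+n/2}\chi(v,y)f(u,\lambda^2v,\lambda y), \]
and we denote by $\hat f(u,p,k)$ its Fourier transform in $(v,y)$. A change of variables gives
\begin{equation}
\label{eq:scale}
\big\|\lambda^{2+n/2}f(u,\lambda^2v,\lambda y)\big\|^2_{H^{-1/2}(\R^D)}\le c\int\frac{|\hat f(u,p,k)|^2}{\lambda^{-2}+|p|}\,\de u\,\de p\,\de k.
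\end{equation}

We call a family of functions $(e_\lambda)$ \emph{negligible} if it is supported in a fixed compact subset of the chart and
\[ |e_\lambda|\le c_j\,\lambda^{1+n/2}(1+\lambda^2|v|+\lambda|y|)^{-j}\quad\text{for all}\quad j\in\N. \]
In this case \eqref{eq:scale} shows that $\|e_\lambda\|^2_{H^{-1/2}}=O(\lambda^{-2}\log\lambda)$. Put
\[ P_0:=-2\partial_u\partial_v+q^{ij}(u,0,0)\partial_i\partial_j. \]
By \eqref{eq:Ptilde}, for every Schwartz function $w$ whose $u$-support is compact in $I$,
\begin{equation}
\label{eq:penrose}
\widetilde P(\lambda^{-2}Z_\lambda w)-Z_\lambda(P_0w)\quad\text{is negligible.}
\end{equation}

\begin{lem}
\label{lem:limit}
Let $f\in L^2(I_0\times\R\times\R^n)$ be real and assume that $\|f\|_*^2:=\int|\hat f|^2|p|^{-1}<\infty$. Put $A_f(p,k):=\int\ee^{-\ie s_k(u)/2p}\hat f(u,p,k)\,\de u$. Then
\[ \lim_{\lambda\to\infty}\|\tilde\kappa Z_\lambda f\|^2=\int_{p>0}\frac{|A_f(p,k)|^2}{2p}\,\de p\,\de k. \]
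\end{lem}

\begin{proof}
The seminorms $\|\tilde\kappa Z_\lambda f\|$ are bounded by $c\|f\|_*$ uniformly in $\lambda$, by Lemma~\ref{lem:sob} and \eqref{eq:scale}. The square root of the right-hand side is a seminorm with the same kind of bound. We may therefore assume that $f=f_++\overline{f_+}$, where $\hat f_+$ is smooth and has compact support in $I_0\times(0,\infty)\times\R^n$. Changing $\chi$ now changes $Z_\lambda f_+$ by a negligible family, so we may shrink the support of $\chi$.

The full Fourier transform of $Z_\lambda f_+$ at a covector $\zeta$ is $O((\lambda+|\zeta|)^{-\infty})$ outside any conic neighbourhood of the ray through $\de v$, and also for $|\zeta|\le\varepsilon\lambda^2$ with $\varepsilon>0$ small. The same holds for $Z_\lambda\overline{f_+}$ with $-\de v$. One of the covectors $\pm\de v$ lies in $\cN^-$. The corresponding family tends to $0$ in $H^{-1}$, and its image under $\1-\Pi$ tends to $0$ in $C^\infty$. Hence its image under $\tilde\kappa$ tends to $0$. By \eqref{eq:ccr},
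\begin{equation}
\label{eq:comm}
\|\tilde\kappa Z_\lambda f\|^2=\Big|\int\overline{Z_\lambda f_+}\;(\widetilde E^+-\widetilde E^-)Z_\lambda f_+\Big|+o(1).
\end{equation}

The Fourier transform turns $P_0$ into $-2\ie p\,\partial_u-s_k'(u)$. A solution of $P_0w=f_+$ is thus given by
\[ \hat w(u,p,k)=\frac{\ie}{2p}\int_{u'<u}\ee^{\ie(s_k(u)-s_k(u'))/2p}\hat f_+(u',p,k)\,\de u'. \]
Let $\theta\in C_c^\infty(I)$ equal $1$ near $I_0$. By \eqref{eq:penrose},
\[ \widetilde P(\lambda^{-2}Z_\lambda(\theta w))=Z_\lambda f_+-2Z_\lambda(\theta'\partial_vw)+e_\lambda \]
with $(e_\lambda)$ negligible. We apply $\widetilde E^+$ and integrate against $\overline{Z_\lambda f_+}$. The second term on the right is supported near a segment of the generator which lies strictly to the future of $I_0$. If $\chi$ has small support, then it contributes nothing, by causality. The third term contributes $o(1)$, since $Z_\lambda f_+$ is bounded in $H^{-1/2}$. Therefore
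\[ \lim_{\lambda\to\infty}\int\overline{Z_\lambda f_+}\,\widetilde E^+Z_\lambda f_+=\lim_{\lambda\to\infty}\lambda^{-2}\int\overline{Z_\lambda f_+}\,Z_\lambda w=\int\overline{f_+}\,w. \]
The same argument applies to $\widetilde E^-$, with $\int_{u'<u}$ replaced by $-\int_{u'>u}$. The difference of the two limits is $\int_{p>0}\frac{\ie}{2p}|A_f|^2$, and \eqref{eq:comm} gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Put $b_0=b(\cdot,0)$, and let $I_0$ contain its support. Choose $\chi_0,\chi_1\in C_c^\infty(\R,\R)$ with
\[ \chi_0(0)=1,\quad\int_0^\infty\chi_0=0,\qquad\chi_1(0)=0,\quad\int_0^\infty\chi_1=1. \]
As $\hat a$ vanishes near $0$, the formula $\hat a_1(u,k)=2b_0'(u)\hat a(k)/s_k'(u)$ defines a real Schwartz function $a_1$. We consider
\[ w:=b_0(u)a(y)\chi_0(v)+a_1(u,y)\chi_1(v)\quad\text{and}\quad f:=\1_{v>0}P_0w. \]
Then $\int f\,\de v=2b_0'a+q^{ij}(u,0,0)\partial_i\partial_ja_1=0$. Thus $\hat f$ vanishes at $p=0$, and $\|f\|_*<\infty$. For large $\lambda$, the function
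\[ \tilde h_\lambda:=\lambda^{n/2}\big(b(u,y)a(\lambda y)\chi_0(\lambda^2v)+\chi(v,y)a_1(u,\lambda y)\chi_1(\lambda^2v)\big) \]
is supported in the chart and restricts to $F_\lambda$ on $N$. As in \eqref{eq:penrose}, the family $\1_+\widetilde P\tilde h_\lambda-Z_\lambda f$ is negligible. So \eqref{eq:null} yields $\|\kappa_NF_\lambda-\tilde\kappa Z_\lambda f\|\to0$.

We have $f=P_0(\1_{v>0}w)+2b_0'a\,\delta(v)$. The first summand does not contribute to $A_f$, as one sees by integrating by parts in $u$. Hence
\[ A_f(p,k)=\frac{2\hat a(k)}{\sqrt{2\pi}}\int\ee^{-\ie s_k(u)/2p}b_0'(u)\,\de u, \]
and Lemma~\ref{lem:limit}, with the substitution $\nu=1/2p$, gives the limit of the norms. Finally, Lemma~\ref{lem:null} shows that $\la\kappa f',\kappa_NF_\lambda\ra=O(\lambda^{-n/2})$ for every test function $f'$. The norms are bounded, so $\kappa_NF_\lambda\to0$ weakly.
\end{proof}

\section{Applications to null flows}
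\label{Sect4}

All normal states have the same high-frequency limit, so this limit is invariant under every implemented flow. Here we draw the geometric consequences. We write
\[ \{s,\eta\}=\frac{s'''}{s'}-\frac32\Big(\frac{s''}{s'}\Big)^2 \]
for the Schwarzian derivative of $s$ with respect to $\eta$.

\begin{theorem}
\label{thm:shear}
If a null flow $\psi$ on $N$ is implemented, then $N$ is shear-free. Moreover, on each generator, every $\psi_t$ is a fractional linear transformation of $s=\int\rho^{-4/n}\de u$, where $u$ is an affine parameter.
\end{theorem}

\begin{proof}
Let $x_0\in N$, and choose an adapted chart with $x_0$ on the generator $\{v=y=0\}$. On this generator we use the parameter $\eta$ in which $\psi_t$ is translation by $t$ and $x_0$ is the origin.

Suppose that $\xi_\lambda\to0$ weakly in $\cK$ and $\|\xi_\lambda\|^2\to L$. Testing on coherent vectors shows that $W(\xi_\lambda)\to\ee^{-L/2}\1$ weakly, and hence $\sigma$-weakly. Now let $F_\lambda$ be as in Proposition~\ref{prop:limit}, with $b$ supported near $x_0$, and let $|t|$ be small. Then $F_\lambda\circ\psi_{-t}$ is the family associated with $a$ and $b\circ\psi_{-t}$. Automorphisms of von Neumann algebras are $\sigma$-weakly continuous, so $W_N(F_\lambda)$ and $W_N(F_\lambda\circ\psi_{-t})$ converge to the same scalar. The function $a$ can be varied and $Q_{s_k}$ is even and continuous in $k$, so we obtain
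\[ Q_{s_k(\cdot+t)}(b_0)=Q_{s_k}(b_0) \]
for all $k\ne0$ and all real test functions $b_0$ supported near $\eta=0$. By \eqref{eq:Q} and polarization, the smooth symmetric kernel
\[ \partial_\eta\partial_{\eta'}\log\frac{s_k(\eta+t)-s_k(\eta'+t)}{s_k(\eta)-s_k(\eta')} \]
vanishes near $(0,0)$. Its value at $(0,0)$ is $\frac16(\{s_k,\eta\}(t)-\{s_k,\eta\}(0))$. We conclude that $\{s_k,\eta\}$ is constant on a neighbourhood of $0$ that does not depend on $k$.

The derivative $r_k(\eta):=\de s_k/\de\eta=(\de u/\de\eta)\,q^{ij}k_ik_j$ is a definite quadratic form in $k$. With $R_k:=r_kr_k''-\frac32(r_k')^2$, constancy of the Schwarzian means that
\begin{equation}
\label{eq:poly}
R_k(\eta)\,r_k(0)^2=R_k(0)\,r_k(\eta)^2\quad\text{for small }|\eta|.
\end{equation}
Both sides are polynomials in $k$, so \eqref{eq:poly} holds for all $k\in\C^n$. Assume that the shear is non-zero at $x_0$. Then the quadratic forms $r_k(0)$ and $r_k'(0)$ are not proportional. In a suitable basis they are $\pm\sum k_i^2$ and $\sum c_ik_i^2$ with $c_1\ne c_2$. For $k=(1,\ie,0,\dots,0)$ we get $r_k(0)=0$ and $r_k'(0)\ne0$, hence $R_k(0)\ne0$. Now \eqref{eq:poly} forces $r_k(\eta)=0$ for all small $|\eta|$, which contradicts $r_k'(0)\ne0$.

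Thus $N$ is shear-free. Along a generator, $q^{ij}$ is then a constant matrix times $\rho^{-4/n}$, so each $s_k$ is an affine function of $s$. It follows that $\{s,\eta\}$ is constant on the whole generator. Therefore $s(\eta+t)$ is a fractional linear function of $s(\eta)$.
\end{proof}

\begin{cor}
\label{cor:weyl}
Let $D\ge4$. If the Weyl tensor does not vanish at $o$, then no small diamond with lower vertex $o$ has a null-local state or weight.
\end{cor}

\begin{proof}
Otherwise the lower cone is shear-free by Theorem~\ref{thm:shear}. Let $l\in T_oM$ be a future null vector, and let $e_1,\dots,e_n\in l^\perp$ be orthonormal. The Jacobi equation shows that, along the generator with initial velocity $l$,
\[ u^{-2}q_{ij}(u)=\delta_{ij}-\tfrac13u^2\,\mathrm{Riem}(e_i,l,e_j,l)+O(u^3). \]
The conformal class of $q(u)$ is constant, so the trace-free part of the matrix $\mathrm{Riem}(e_i,l,e_j,l)$ vanishes. This part is $\mathrm{Weyl}(e_i,l,e_j,l)$. The Weyl tensors for which these components vanish for all choices of $l$ and $e_i$ form a proper Lorentz invariant subspace. The real representation of $\mathrm O(1,D-1)$ on Weyl tensors is irreducible, so the Weyl tensor vanishes at~$o$.
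\end{proof}

\begin{ex}
Theorem~\ref{thm:shear} also applies in Minkowski space. Consider a null hypersurface that emanates orthogonally from a hypersurface $\Sigma$ of the time-zero plane. Its shear on $\Sigma$ is, up to a factor, the trace-free part of the second fundamental form. So no null flow on it is implemented unless $\Sigma$ is totally umbilic.
\end{ex}

\section{Potentials switched on along a light cone}
\label{Sect5}

In view of Corollary~\ref{cor:weyl}, we now turn to conformally flat spacetimes. We construct a symplectic map which identifies the field in a diamond with the massless field and preserves the null data. Then we show that this map is unitarily implementable for $D\le5$.

We call a small diamond \emph{flat} if its closure lies in a causally convex open set $M'$ that is conformally diffeomorphic to a double cone in Minkowski space. The operator $P$ is the conformal wave operator exactly when
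\[ U_{\rm eff}:=U-\frac{n}{4(n+1)}\Scal_g \]
vanishes.

\begin{rem}[Reduction to Minkowski space]
\label{rem:flat}
Let $\cO$ be flat, and write $g=\Lambda^2g_0$ on $M'$, where $g_0$ is the Minkowski metric. Then
\[ P=\Lambda^{-2-n/2}\,(\Box-\Lambda^2U_{\rm eff})\,\Lambda^{n/2}. \]
The substitution $\phi\mapsto\Lambda^{n/2}\phi$ preserves the Hadamard condition and the null field $\rho\phi$. After shrinking $M'$, we may extend $\Lambda^2U_{\rm eff}$ to a test function on $\R^D$, which we again call $U$. By Proposition~\ref{prop:quasi}, applied in $M'$, we may use any quasifree Hadamard state of $\Box-U$. In this section and the next we can thus assume that $M=\R^D$, that $U\in C_c^\infty(\R^D,\R)$, and that
\[ \cO=\{(t,\bx):|\bx|<\min(t,2-t)\},\qquad C=\{(u,uy):0<u<1,\ y\in S^n\}, \]
with $\rho=u^{n/2}$ and $\1_+=\1_{I^+(0)}$.
\end{rem}

Let $V$ be a bounded real function with compact support in $\R^D$. Volterra iteration gives Green operators $E_V^\pm\colon L^2_c\to H^1_{\rm loc}$ of $\Box-V$ with the usual support properties. Put $A=(-\Delta)^{1/2}$ on $\cK=L^2(\R^{D-1})$. For a solution $\varphi$ of $(\Box-V)\varphi=0$, the vectors
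\[ a_\pm(t):=2^{-1/2}\ee^{\pm\ie tA}\big(A^{1/2}\varphi(t)\pm\ie A^{-1/2}\dot\varphi(t)\big) \]
satisfy
\begin{equation}
\label{eq:dyson}
\dot a_\epsilon=\sum_{\epsilon'=\pm}B_{\epsilon\epsilon'}a_{\epsilon'},\qquad B_{\epsilon\epsilon'}(t):=-\frac{\ie\epsilon}2\,\ee^{\ie\epsilon tA}A^{-1/2}V(t)A^{-1/2}\ee^{-\ie\epsilon'tA}.
\end{equation}
Let $L:=(\1+A)^{1/2}$. The function $|\bp|^{-1}$ is locally integrable on $\R^{D-1}$, so $\1_KA^{-1/2}L$ is bounded for every compact set $K$. Hence
\begin{equation}
\label{eq:LB}
B_{\epsilon\epsilon'}(t),\quad LB_{\epsilon\epsilon'}(t),\quad B_{\epsilon\epsilon'}(t)L\quad\text{are bounded uniformly in }t.
\end{equation}
For real solutions we have $a_-=\overline{a_+}$. So \eqref{eq:dyson} defines a bounded invertible real-linear symplectic map $S_V\colon\ie a_+(-\infty)\mapsto\ie a_+(+\infty)$ of $\cK$.

For real $f\in L^2_c(\R^D)$, let $\kappa^Vf$ be the vector $\ie a_+(-\infty)$ of the solution $(E_V^+-E_V^-)f$. Then $\kappa^0$ describes the massless vacuum. Since $E_V^-f=E_0^-(f+VE_V^-f)$, we have
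\begin{equation}
\label{eq:moller}
\kappa^Vf=\kappa^0(f+VE_V^-f).
\end{equation}
The state $\kappa^U$ agrees with $\kappa^0$ at early times, so it is Hadamard by propagation of singularities. From now on we take
\[ \kappa=\kappa^U,\qquad V:=\1_+U,\qquad T:=S_V^{-1}S_U. \]

\begin{prop}
\label{prop:T}
For every $D\ge3$ the following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item $T\kappa^U(L^2(\cO,\R))=\kappa^0(L^2(\cO,\R))$.
\item $T\kappa^U_CF=\kappa^0_CF$ for all $F\in C_c^\infty(C,\R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in L^2(\cO,\R)$. The function $E_U^+f$ is supported in $J^+(0)$, where $U=V$ almost everywhere. So $E^+_Uf=E_V^+f$, which gives $S_U\kappa^Uf=S_V\kappa^Vf$, that is, $T\kappa^Uf=\kappa^Vf$.

(i) We have $J^+(0)\cap J^-(\overline\cO)=\overline\cO$. Hence $f\mapsto f+VE_V^-f$ maps $L^2(\cO,\R)$ into itself, and so does its inverse $f\mapsto f-VE_0^-f$. Now use \eqref{eq:moller}.

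(ii) Let $h$ be as in Lemma~\ref{lem:null}, with $\1_+h$ supported in $\overline\cO$, and put $w=E_0^-(\1_+\Box h)$. The difference $h-w=E_0^-((1-\1_+)\Box h)$ vanishes on $I^+(0)$. Thus $Vw=\1_+Uh$, and $w=E_V^-(\1_+Ph)$. It follows that $\kappa^V(\1_+Ph)=\kappa^0(\1_+\Box h)$, which is the assertion by \eqref{eq:null}.
\end{proof}

The next proof uses an integration by parts that is familiar from external field problems (cf.\ \cite{LM96}).

\begin{lem}
\label{lem:HS}
If $3\le D\le5$, then the antilinear parts of $S_U$ and $S_V$ are Hilbert--Schmidt operators.
\end{lem}

\begin{proof}
For $k=(k_0,\bk)$ we put $k_\pm=k_0\pm|\bk|$ and $\hat V(k)=\int\ee^{\ie(k_0t-\bk\cdot\bx)}V$, and we write $\la x\ra=(1+|x|^2)^{1/2}$. The Fourier transform of $\ee^{-t}\1_+$ is a multiple of $((1-\ie k_+)(1-\ie k_-))^{-D/2}$. The potential $V$ is the product of $\ee^{-t}\1_+$ with a test function, so Peetre's inequality gives
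\begin{equation}
\label{eq:Vhat}
|\hat V(k)|\le c\,\la k_+\ra^{-D/2}\la k_-\ra^{-D/2}.
\end{equation}
This estimate also holds for $\hat U$. Apart from it we use only boundedness and compact support, so it is enough to treat $V$.

The right-hand side of \eqref{eq:Vhat} is at most $c\la\bk\ra^{-D/2}(\la k_+\ra^{-D/2}+\la k_-\ra^{-D/2})$. Let $V_\tau:=\1_{t<\tau}V$. It is the product of $V$ with the indicator function of a time interval of bounded length. So $\hat V_\tau$ is the convolution of $\hat V$ in $k_0$ with a function that is $O(\la k_0\ra^{-1})$ uniformly in $\tau$. As $D/2>1$, we obtain
\begin{equation}
\label{eq:Vtau}
|\hat V_\tau(k)|\le c\,\la\bk\ra^{-D/2}\la k_-\ra^{-1}\quad\text{for}\quad k_-\ge0,\ \tau\in\R.
\end{equation}

We claim that $G(\tau):=\int_{-\infty}^\tau B_{+-}(t)\,\de t$ satisfies
\begin{equation}
\label{eq:G}
\|G(\infty)\|_2<\infty,\qquad\sup_\tau\big(\|L^{-1}G(\tau)\|_2+\|G(\tau)L^{-1}\|_2\big)<\infty.
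\end{equation}
Computing in momentum space, we find
\[ \|G(\tau)\|_2^2=c\iint\big|\hat V_\tau(|\bp|+|\bp'|,\bp+\bp')\big|^2\,\frac{\de\bp\,\de\bp'}{|\bp||\bp'|}. \]
For $L^{-1}G(\tau)$ and $G(\tau)L^{-1}$ the integrand has the additional factor $(1+|\bp|)^{-1}\le|\bp|^{-1/4}$. We use the two-particle phase space formula. The image of $\de\bp\,\de\bp'/|\bp||\bp'|$ under $k=(|\bp|+|\bp'|,\bp+\bp')$ is $c(k_+k_-)^{(D-4)/2}\de k$ on $\{k_-\ge0\}$. For given $k$ we have
\[ |\bp|=\tfrac12(k_0+|\bk|\cos\vartheta)\ge\tfrac14k_+(1+\cos\vartheta), \]
where $\vartheta$ is the polar angle of a uniformly distributed point of $S^n$. The mean of $|\bp|^{-1/4}$ is therefore at most $c\,k_+^{-1/4}$. By \eqref{eq:Vhat},
\[ \|G(\infty)\|_2^2\le c\int_0^\infty\!\!\int_0^\infty\frac{(k_+k_-)^{(D-4)/2}\,k_+^{D-2}}{\la k_+\ra^{D}\la k_-\ra^{D}}\,\de k_+\de k_-. \]
The integrand behaves like $k_+^{(D-8)/2}$ for large $k_+$, and the integral is finite for $3\le D\le5$. By \eqref{eq:Vtau}, the squares of the other two norms are at most
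\[ c\int_{\R^{D-1}}\int_0^\infty\frac{k_+^{(D-4)/2-1/4}\,k_-^{(D-4)/2}}{\la\bk\ra^{D}\la k_-\ra^{2}}\,\de k_-\,\de\bk. \]
For $D=3,4$ this is finite because $k_+\ge|\bk|$. For $D=5$ it is finite because $k_+^{1/4}\le c\la\bk\ra^{1/4}\la k_-\ra^{1/4}$. This proves \eqref{eq:G}.

Let $(a_+,a_-)=(\beta,\alpha)$ be the bounded operator solution of \eqref{eq:dyson} that equals $(0,\1)$ at early times. We have to show that $\beta(\infty)$ is Hilbert--Schmidt. The operator $\gamma:=\beta-G\alpha$ vanishes at early times and satisfies
\[ \dot\gamma=B_{++}\gamma+(B_{++}L)(L^{-1}G)\alpha-(GL^{-1})(LB_{-+}\beta+LB_{--}\alpha). \]
By \eqref{eq:LB} and \eqref{eq:G}, the last two terms are bounded in Hilbert--Schmidt norm, and they vanish outside a compact time interval. Duhamel's formula shows that $\gamma(\infty)$ is Hilbert--Schmidt. Hence so is $\beta(\infty)=\gamma(\infty)+G(\infty)\alpha(\infty)$.
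\end{proof}

\begin{theorem}
\label{thm:exist}
Let $\cO$ be a flat diamond. Assume that $D\le5$, or that $U_{\rm eff}=0$. Then $\cM(\cO)$ has a null-local state. In the coordinates of Remark~\ref{rem:flat}, its null flow is generated by $2\pi u(1-u)\partial_u$.
\end{theorem}

\begin{proof}
Shale's Theorem (\cite{Sh62}) asserts that a bounded invertible symplectic map is unitarily implementable on Fock space if and only if its antilinear part is Hilbert--Schmidt. For $D\le5$, Lemma~\ref{lem:HS} thus provides a unitary $\Gamma$ with $\Gamma W(\xi)\Gamma^*=W(T\xi)$ for all $\xi\in\cK$. If $U_{\rm eff}=0$, then we take $\Gamma=\1$. By Proposition~\ref{prop:T}, conjugation with $\Gamma$ maps $\cM(\cO)$ onto the algebra $\cM_0(\cO)$ of the massless field, and it maps $W_C(F)$ to $W(\kappa_C^0F)$.

The vacuum is faithful on $\cM_0(\cO)$. By the Hislop--Longo Theorem (\cite{HL82}, see also \cite{BGL93}), its modular group implements the conformal flow of $\cO$ which restricts to the flow $\psi$ of $2\pi u(1-u)\partial_u$ on $C$. The conformal factor at $(u,y)\in C$ is $\psi_t(u)/u$, so that $u^{n/2}h|_C$ transforms as a scalar when $h$ transforms as the field. By \eqref{eq:null}, the modular group therefore sends $W(\kappa^0_CF)$ to $W(\kappa_C^0(F\circ\psi_{-t}))$. The vector $\Gamma^*\Omega$ defines the required state.
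\end{proof}

\begin{rem}
The isomorphism $\cM(\cO)\cong\cM_0(\cO)$ preserves the null fields. So the uniqueness theorem of \cite{SS26} carries over, and the null flow in Theorem~\ref{thm:exist} is the only modular one. By Connes' cocycle theorem, the modular group of every other faithful normal state on $\cM(\cO)$ is an inner perturbation of this explicit group.
\end{rem}

\section{The obstruction in dimension at least six}
\label{Sect6}

The potential does not appear in the limit of Section~\ref{Sect3}. We now compute its leading effect on the null data, which is of order $\ell^{-2}$ on spherical harmonics of degree $\ell$. For $D\ge6$ there are enough harmonics for this effect to rule out every null flow. We keep the notation of Section~\ref{Sect5}, and we write $Q$ for the form \eqref{eq:Q} with $s(u)=u$.

For $\varepsilon>0$ put $\varrho_\varepsilon(x,x')=|\bx-\bx'|^2-(t-t'-\ie\varepsilon)^2$. On $C\times C$ we have
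\begin{equation}
\label{eq:rho}
\varrho_\varepsilon=uu'\big(|y-y'|^2+z\big),\qquad z=\frac{\varepsilon^2+2\ie\varepsilon(u-u')}{uu'}.
\end{equation}

\begin{rem}
For $b\in C_c^\infty(C,\R)$ and $Y,Y'\in C^\infty(S^n,\R)$, the massless vacuum satisfies the known identity (cf.\ \cite[Sect.~3.1]{SS26})
\begin{equation}
\label{eq:massless}
\la\kappa_C^0(bY),\kappa_C^0(bY')\ra=\int_{S^n}Q\big(b(\cdot,y)\big)\,Y(y)Y'(y)\,\de y.
\end{equation}
Indeed, inserting $\ee^{-\varepsilon A}$ turns the left-hand side into an integral over $C\times C$ with kernel $c_n\varrho_\varepsilon^{-n/2}$, where $c_n=\Gamma(n/2)/4\pi^{1+n/2}$. As $z\to0$ with $\operatorname{Re}z>0$, the distribution $c_n(|y-y'|^2+z)^{-n/2}$ is the sum of $-\frac1{4\pi}(\log z)\,\delta(y,y')$, a fixed distribution, and $o(1)$. Terms that do not depend on both $u$ and $u'$ integrate to zero, and \eqref{eq:massless} follows.
\end{rem}

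Let $\overline U(x,x')$ be the mean of $U$ over the segment from $x$ to $x'$. We define
\[ w(u,u',y):=\partial_u\partial_{u'}\Big(uu'\,\overline U\big((u,uy),(u',u'y)\big)\Big). \]
This function is smooth on $[0,1]^2\times S^n$, and $w(0,0,y)=U(0)$.

\begin{lem}
\label{lem:asym}
Let $D\ge6$ and $b\in C_c^\infty(C,\R)$, and put
\[ w_b(y):=\iint b(u,y)\,b(u',y)\,w(u,u',y)\,\de u\,\de u'. \]
Then, uniformly for real spherical harmonics $Y$ of degree $\ell\ge1$ and norm $1$,
\[ \|\kappa_C^U(bY)\|^2-\|\kappa_C^0(bY)\|^2=-\frac1{\pi\ell^2}\int_{S^n}w_b\,Y^2+O(\ell^{-3}). \]
\end{lem}

\begin{proof}
Let $\Theta_j(\varrho)=\varrho^{j-n/2}$, multiplied by $\log\varrho$ if $j-n/2$ is a non-negative integer. The Hadamard expansion (\cite{Ra96,SV01}) of the two-point function of $\kappa^U$ reads
\begin{equation}
\label{eq:had}
\omega^U-\omega^0=\lim_{\varepsilon\to0}\sum_{j=1}^Jv_j\,\Theta_j(\varrho_\varepsilon)+v_*,
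\end{equation}
where the $v_j$ are smooth and $v_*\in C^4$ for large $J$. The first transport equation is $(4-2n)\big((x-x')\cdot\partial_x+1\big)v_1=c_nU$, so that $v_1=-c_n\overline U/(2n-4)$.

We first show that \eqref{eq:had} may be restricted to $C\times C$. For $j\le n/2$, the Fourier transform of $\Theta_j(\varrho_\varepsilon)$ is, away from the origin, a multiple of $\ee^{-\varepsilon k_0}\1_{k_0>0}\,\delta^{(j)}(k_+k_-)$. After multiplication of $\Theta_j(\varrho_\varepsilon)$ with a test function, the Fourier transform is therefore $O(\la k\ra^{-1-j})$, uniformly in $\varepsilon\le1$. So these terms of \eqref{eq:had} are forms on $H^{-1}_c$ which are bounded uniformly in $\varepsilon$ on each compact set. The other terms have continuous kernels.

For $F=bY$ and $h$ as in Lemma~\ref{lem:null}, consider
\[ j_F:=\1_+Ph-P(\1_+h). \]
By \eqref{eq:jump} this is the measure $2\rho\,\partial_uF\,\de u\,\de y$ on $C$. It does not depend on $U$, and it belongs to $H^{-1}_c$. Its mollifications are congruent, modulo $PC_c^\infty$, to functions that converge in $L^2_c$ to $\1_+Ph$, because the commutator of $U$ with the mollifier tends strongly to zero on $L^2$. So their images under $\kappa^U$ converge to $\kappa_C^UF$, and likewise for $\kappa^0$. The left-hand side in the statement is thus the value of \eqref{eq:had} on $(j_F,j_F)$. By \eqref{eq:rho}, the kernels in \eqref{eq:had} are dominated on the support of $j_F\otimes j_F$ by $c|y-y'|^{2-n}$, which is integrable. Hence this value is $\iint K(y,y')Y(y)Y(y')\,\de y\,\de y'$, where
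\[ K(y,y')=4\iint\partial_ub(u,y)\,\partial_{u'}b(u',y')\,(uu')^{n/2}\Big(\sum_{j=1}^Jv_j\,\Theta_j\big(uu'|y-y'|^2\big)+v_*\Big)\de u\,\de u'. \]

The terms with $j\ge2$ are kernels of pseudodifferential operators of order at most $-4$ on $S^n$. Together with the $C^4$ term, they contribute $O(\ell^{-4})$. The term with $j=1$ equals $K_1(y,y')\,\mathcal G(y,y')$, where
\[ \mathcal G(y,y')=\frac{\Gamma(\frac n2-1)}{4\pi^{n/2}}|y-y'|^{2-n},\qquad K_1=-\frac1\pi\iint\partial_ub\,\partial_{u'}b\;uu'\,\overline U\,\de u\,\de u'. \]
Here $\mathcal G$ is the Green function of $-\Delta_{S^n}+\frac n2(\frac n2-1)$, whose eigenvalue on $Y$ is $\ell^{-2}+O(\ell^{-3})$. The function $K_1$ is smooth, so replacing $K_1(y,y')$ by $K_1(y,y)$ produces an error of order $-3$. Finally, integration by parts gives $K_1(y,y)=-w_b(y)/\pi$.
\end{proof}

\begin{theorem}
\label{thm:six}
Let $D\ge6$, and let $\cO$ be a flat diamond with lower vertex $o$. If $U_{\rm eff}(o)\ne0$, then no null flow on its lower cone is implemented. In particular, $\cM(\cO)$ has no null-local state or weight.
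\end{theorem}

\begin{proof}
In the setting of Remark~\ref{rem:flat} we have $U(0)\ne0$. Assume that $\psi$ is implemented by automorphisms $\alpha_t$. Choose $0\le b\in C_c^\infty(0,1)$ with $\int b=1$, supported so close to $0$ that $|w_b-U(0)|\le\frac14|U(0)|$. As $t\to\infty$, the flow pushes the support of $b$ towards one end of the generators, uniformly in $y$ by Dini's Theorem. We can therefore fix $t$ such that $\tilde b:=b\circ\psi_{-t}$ satisfies $|w_{\tilde b}|\le\frac14|U(0)|$.

Let $(Y_j)$ be an orthonormal basis of real spherical harmonics, of degrees $\ell_j$. Let $\Sigma$ and $\widetilde\Sigma$ be the Gram matrices of the vectors $\xi_j=\kappa_C^U(bY_j)$ and $\tilde\xi_j=\kappa_C^U(\tilde bY_j)$. By Theorem~\ref{thm:shear}, $\psi_t$ is fractional linear in $s=-1/u$, so that $Q(\tilde b(\cdot,y))=Q(b)$ for every $y$. Proposition~\ref{prop:T} and \eqref{eq:massless} now show that $(T\xi_j)$ and $(T\tilde\xi_j)$ are orthogonal families in which each vector has square norm $Q(b)>0$. As $T$ is bounded, invertible and symplectic, the matrices $\Sigma$ and $\widetilde\Sigma$ are real, and they are bounded and invertible on $\ell^2$. By Lemma~\ref{lem:asym},
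\[ |\Sigma_{jj}-\widetilde\Sigma_{jj}|\ge\frac{|U(0)|}{4\pi\ell_j^2}\quad\text{for large }\ell_j. \]
The harmonics of degree $\ell$ span a space of dimension at least $c\,\ell^{n-1}$, and $\sum_\ell\ell^{n-5}=\infty$ for $n\ge4$. So $\Sigma-\widetilde\Sigma$ is not Hilbert--Schmidt.

On the other hand, the Weyl operators of the real span of the $\xi_j$ generate an abelian von Neumann algebra, on which the Fock vacuum is faithful. It is the $L^\infty$-space of the centered Gaussian measure $\mu$ on $\R^\N$ with covariance $\Sigma$. The state $\la\Omega,\alpha_t(\cdot)\Omega\ra$ is normal on this algebra, and it corresponds to the centered Gaussian measure $\tilde\mu$ with covariance $\widetilde\Sigma$. Hence $\tilde\mu$ is absolutely continuous with respect to $\mu$. By the Feldman--H\'ajek Theorem (\cite{Bo98}), the two measures are then equivalent and $\Sigma^{-1/2}\widetilde\Sigma\Sigma^{-1/2}-\1$ is Hilbert--Schmidt. This is a contradiction.
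\end{proof}

\section{Applications to massive fields and curved spacetimes}
\label{Sect7}

We now combine the preceding results to answer the two questions from the introduction.

\begin{theorem}
\label{thm:massive}
Let $\cO$ be a double cone in Minkowski space of dimension $D\ge3$, and let $\cM(\cO)$ be its algebra in the vacuum representation of the Klein--Gordon field of mass $m>0$. If $D\le5$, then $\cM(\cO)$ has a null-local state. If $D\ge6$, then it has no null-local state or weight.
\end{theorem}

\begin{proof}
The vacuum is Hadamard, $\cO$ is flat, and $U_{\rm eff}=m^2$. So Theorems~\ref{thm:exist} and~\ref{thm:six} apply.
\end{proof}

\begin{theorem}
\label{thm:main}
In the setting of Hypothesis~\ref{hyp} with $D\ge4$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Every point has a neighbourhood in which all small diamonds have a null-local state.
\item Every point has a neighbourhood in which all small diamonds have a null-local weight.
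\item The metric is locally conformally flat, and either $D\le5$ or $P$ is the conformal wave operator.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). We note that, if $g$ is locally conformally flat, then by strong causality every point has a neighbourhood in which all diamonds are flat. So (iii) implies (i) by Theorem~\ref{thm:exist}.

Assume (ii). By Corollary~\ref{cor:weyl} the Weyl tensor vanishes everywhere, and hence $g$ is locally conformally flat by the Weyl--Schouten Theorem. If $D\ge6$, then Theorem~\ref{thm:six} shows that $U_{\rm eff}$ vanishes at every point.
\end{proof}

\begin{ex}
Let $D=4$, and let the mass and the curvature coupling be arbitrary. In de Sitter space and in the Friedmann--Lema\^itre--Robertson--Walker spacetimes, all sufficiently small diamonds have a null-local state. In the exterior of a Schwarzschild or Kerr black hole the Weyl tensor vanishes nowhere, so no small diamond has one.
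\end{ex}

Two cases are not decided by our results. For $D=3$ every null hypersurface is shear-free, but Theorem~\ref{thm:exist} covers only conformally flat metrics. For $D\ge4$, a spacetime that is not conformally flat may contain exceptional light cones without shear.

\begin{prob}
Does every small diamond in a three-dimensional spacetime have a null-local state? For $D\ge4$, which of the diamonds that have a shear-free lower cone but are not flat have one?
\end{prob}

\appendix

\section{Local quasi-equivalence of Hadamard states}
\label{AppA}

For $D=4$ the following result is due to Verch (\cite{Ve94}). We include a short proof that covers all dimensions and potentials.

\begin{prop}
\label{prop:quasi}
Let $\kappa$ and $\kappa'$ be quasifree Hadamard states for $P$, and let $\cO\subseteq M$ be open and relatively compact. Then $W(\kappa f)\mapsto W(\kappa'f)$, $f\in L^2(\cO,\R)$, extends to an isomorphism of the two von Neumann algebras of~$\cO$.
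\end{prop}

\begin{proof}
Let $\tau$ be a smooth function that equals $0$ in the past of one Cauchy surface and $1$ in the future of a later one. For $f\in C_c^\infty(\cO,\R)$, the function $[P,\tau]Ef$ is congruent to $f$ modulo $PC_c^\infty(M)$. It is supported in the compact part $K$ of $J^+(\overline\cO)\cup J^-(\overline\cO)$ between the two surfaces. Choose $\zeta\in C_c^\infty(M,\R)$ equal to $1$ near $K$. Lemma~\ref{lem:sob} gives $\|\kappa f\|\le c\|\zeta Ef\|_{H^{1/2}}$. Conversely, for real test functions $f_1$, \eqref{eq:ccr} and Lemma~\ref{lem:sob} give
\[ \Big|\int f_1\,\zeta Ef\Big|\le2\|\kappa(\zeta f_1)\|\,\|\kappa f\|\le c\,\|\zeta f_1\|_{H^{-1/2}}\|\kappa f\|. \]
So the seminorms $\|\kappa f\|$ and $\|\kappa'f\|$ are both equivalent to $\|\zeta Ef\|_{H^{1/2}}$.

Let $S$ and $S'$ be the positive operators that represent the two two-point functions with respect to this common Hilbert seminorm. Their difference is given by a smooth kernel acting on $\zeta Ef$, so it is of trace class. The Powers--St\o rmer inequality $\|S^{1/2}-S'^{1/2}\|_2^2\le\|S-S'\|_1$ (\cite{PS70}) shows that $S^{1/2}-S'^{1/2}$ is Hilbert--Schmidt. By the Araki--Yamagami Theorem (\cite{AY82}), this property and the equivalence of the seminorms together imply that the two states are quasi-equivalent on the Weyl algebra of $\cO$. The resulting isomorphism has the stated action for all $f\in L^2(\cO,\R)$ by continuity.
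\end{proof}

\end{document}
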